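# Hill-climbing on the planted bisection graph $G(n,p,q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized hill-climbing for the minimum bisection of a random graph with two hidden classes, edge probability $p$ inside the classes and $q<p$ between them. The algorithm starts from a uniformly random bisection, proposes random exchanges of two vertices, and never lets the cut increase. In 1993 Jerrum and Sorkin asked whether it finds the planted bisection.

For $p$ bounded away from one, we prove that it does as soon as $(p-q)\sqrt{n/p}$ exceeds a fixed power of $\log n$. Up to that power, no algorithm can do better. The previous guarantee for this algorithm required $p-q$ to be at least $n^{-1/4}$ times a polylogarithm.

We also obtain the fluid limit of the overlap with the planted bisection and the limit law of the running time. The proof combines a fixed-configuration representation of the process, an exchange of hidden labels, and a doubling argument.

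## 1. Introduction

Hill-climbing for graph bisection is a local search on the partitions of a vertex set into two halves. It starts from a random partition and repeatedly draws two vertices. If they lie on opposite sides and exchanging them reduces the number of edges between the halves, they are exchanged. A worse partition is never accepted, so the search may in principle end at any local minimum.

Exchange heuristics for this problem go back to Kernighan and Lin [17], and they were compared with simulated annealing in the experiments of [15]. The standard test case is the planted bisection graph [3, 4, 9]. Its hidden classes can be recovered by combinatorial and spectral algorithms [8, 20], and the exact threshold for recovery is known [1, 21]. In particular, recovery by any method requires $(p-q)\sqrt{n/p}$ to be at least of order $\sqrt{\log n}$.

A central result on local search is due to Jerrum and Sorkin [14]. For $p-q=\Theta(n^{\gamma-2})$ with $\gamma>11/6$, they showed that the Metropolis algorithm at a suitable positive temperature finds the planted bisection in $O(n^{2+\varepsilon})$ steps. They identified $\gamma>3/2$ as the natural range, and they left open whether hill-climbing solves the same problem. Juels [16] proved that it succeeds with constant probability when $\gamma=2$.

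The closest work to ours is that of Carson and Impagliazzo [5]. They designed a special hill-climbing procedure that works for $p-q=\Omega(n^{-1/2}\log^3n)$. For the generic randomized algorithm they proved success in polynomial time when $p-q=\Omega(n^{-1/4}\log^3n)$, which covers $\gamma>7/4$. To our knowledge this is still the best published guarantee.

Other local dynamics with a planted signal have been studied since. A version of the Louvain heuristic is analyzed in [7] for $(p-q)/\sqrt p\ge n^{-1/6+\varepsilon}$. Weak recovery is proved in [19] for Glauber dynamics and in [11] for Langevin dynamics, in both cases at positive temperature. Without a planted signal, zero-temperature dynamics on dense random graphs is treated in [12], and synchronous majority dynamics at polynomial degrees in [13]. Those two dynamics are monotone, whereas hill-climbing is not.

The main contribution of this paper is a positive answer to the hill-climbing question for every $\gamma>3/2$, with $p$ bounded away from one. The result extends to sparse graphs and comes within a polylogarithmic factor of the recovery threshold. We also determine the trajectory of the algorithm and its running time.

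Our starting point is the analysis of competing bootstrap processes by Garetto, Leonardi and Torrisi [10]. They show that a small initial advantage is amplified under random asynchronous updates. Their key device is to describe the process by quantities evaluated at *deterministic* configurations, and only afterwards to substitute the random trajectory. We use that device, together with their division into an initial time-scale and later ones. The new difficulty is that our advantage is only of order $\sqrt n$, and a vertex may move several times. To handle it we use exchangeable pairs in the manner of Chatterjee [6]. The principle that a procedure reading few linear statistics cannot correlate much with a hidden vector appears in [23], and the gradual exposure of edges over a short time is used in [12].

Section 2 presents the model and the results, and Section 3 the representation of the process. Sections 4 and 5 treat the amplification of the initial overlap. Sections 6 and 7 follow the process until it is absorbed. Auxiliary proofs are collected in the appendices.

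## 2. Model and Main Results

### 2.1. Notation

Limits are taken as $n\to\infty$ through even integers, and "w.h.p." means with probability tending to one. We put $L:=\log n$. The letters $c,C$ denote positive constants that may change from line to line.

We write $\tilde O(a)$ for a quantity whose absolute value is at most $L^{C}a$ for large $n$. Here $C$ is an absolute constant, independent of the constant $C_0$ introduced below. The bound is always uniform over the vertices, times, labels and test functions involved.

A *bisection* of $\mathcal V:=\{1,\dots,n\}$ is a vector $\sigma\in\{\pm1\}^{\mathcal V}$ with zero sum. We denote by $\mathrm{cut}(\sigma)$ the number of edges whose endpoints have different signs.

### 2.2. Model description

Let $0\le q<p\le p_*$, where $p_*<1$ is fixed and $p,q$ may depend on $n$. Fix also $\vartheta\in[0,1]$.

- **Graph.** The planted bisection $x$ is uniform, and $x_u$ is called the *label* of $u$. Given $x$, each pair $\{u,w\}$ is independently an edge, with probability $p$ if $x_u=x_w$ and $q$ otherwise. The adjacency matrix is $A$.
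- **Initial condition.** The bisection $\sigma_0$ is uniform and independent of $(x,A)$.
- **Proposals.** At step $k\ge1$ an ordered pair $(u_k,v_k)$ of distinct vertices is drawn uniformly, independently of everything else. If the two vertices have the same sign, nothing happens.
- **Acceptance.** Otherwise, let $\Delta$ be the change in the cut that exchanging their signs would produce. The exchange is made with probability $\phi(\Delta)$, where $\phi(\Delta)=1$ for $\Delta<0$, $\phi(0)=\vartheta$, and $\phi(\Delta)=0$ for $\Delta>0$.

The state after step $k$ is $\sigma_k$. We study the overlap and the hitting time
$$M_k:=\langle x,\sigma_k\rangle,\qquad \tau:=\inf\{k:\sigma_k=\pm x\}.$$

**Remark 2.1.** Drawing the two vertices directly from opposite sides gives the same sequence of exchanges, about twice as fast.

Set
$$\delta:=\frac{p-q}{2},\qquad d:=np,\qquad \lambda:=\frac{\delta n}{\sqrt d}.$$
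Throughout the paper we assume that
$$\lambda\ge L^{C_0},\tag{2.1}$$
where $C_0$ is a sufficiently large absolute constant.

### 2.3. Main results

**Theorem 2.2 (fluid limit).** *For every $s_0>0$,*
$$\sup_{0\le s\le s_0}\Big|\operatorname{sgn}(M_0)\frac{M_{\lfloor sn\rfloor}}{n}-\frac{s}{s+2}\Big|\to0\quad\text{in probability.}$$

**Theorem 2.3 (exact recovery).** *W.h.p., $\pm x$ are the only minimum bisections and hill-climbing is absorbed at $\operatorname{sgn}(M_0)\,x$. Moreover, for every $a>0$,*
$$\mathbb P(\tau\le an^2)\to\sum_{j\in\mathbb Z}(-1)^je^{-2j^2a}.\tag{2.2}$$

Since $\lambda\ge(p-q)\sqrt n/2$, condition (2.1) holds whenever $p-q=\Theta(n^{\gamma-2})$ with $\gamma>3/2$. Theorem 2.3 therefore covers the whole range of exponents considered in [14]. The evolution has three stages.

| Number of steps | Behavior |
|---|---|
| $\tilde O(n/\lambda)$ | the overlap grows from order $\sqrt n$ to order $n/\lambda$ |
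| $sn$ | the fraction of misplaced vertices is close to $1/(s+2)$ |
| $\Theta(n^2)$ | the last misplaced vertices are corrected in pairs |

### 2.4. Numerical illustration of the results

Neither limit depends on $p$, $q$ or $\vartheta$. The limiting fraction of misplaced vertices is $10\%$ after $8n$ steps and $1\%$ after $98n$ steps. The right-hand side of (2.2) is Kolmogorov's distribution function evaluated at $\sqrt a$. For $a=1/2$, $1$ and $2$ it is approximately $0.301$, $0.730$ and $0.963$.

## 3. Process Representation and Preliminary Results

### 3.1. Definition of main variables and sets

Let $N:=\lceil L^2n/\lambda\rceil$ and $t:=N/n$. Since $\delta\le p/2$, we have
$$\lambda\le\frac{\sqrt d}{2},\quad \frac{\delta}{\sqrt d}=\frac\lambda n,\quad \delta\le\frac{\lambda}{\sqrt n},\quad L^2\le t\lambda\le2L^2,\quad \frac1{\sqrt n}\le\frac1{\sqrt d}\le t.\tag{3.1}$$
We take $C_0$ so large that each of the finitely many bounds of the form $\tilde O(t^{1/4})$ arising below tends to zero.

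The *proposal graph* $\Gamma_k$ has vertex set $\mathcal V$ and one edge $\{u_i,v_i\}$ for each $i\le k$. Let $\mathcal U$ be the set of non-isolated vertices of $\Gamma_N$. Let $\mathcal R$ be the union of the components of $\Gamma_N$ that have at least two edges. A step $k\le N$ is *clean* if its edge is a component of $\Gamma_N$ and $\sigma_0(u_k)\ne\sigma_0(v_k)$.

As a function of $\sigma_0$ and $\Gamma_N$, choose a set $\mathcal W\supseteq\mathcal U$ containing $4N$ vertices of each initial sign. Let $\mathcal Y^\pm$ be the set of vertices of $\mathcal W\setminus\mathcal U$ with initial sign $\pm1$, so that $|\mathcal Y^\pm|\ge2N$. Put $\Sigma:=\sum_{w\in\mathcal W}x_w$. The *type* of a vertex $z$ is the pair $(x_z,\sigma_0(z))$.

**Lemma 3.1.** *W.h.p. the following hold.*

*(i) $\Gamma_N$ is a forest without multiple edges, and its components have at most $L$ vertices.*

*(ii) $|\mathcal R|\le Lt^2n$, and at least $N/4$ steps are clean.*

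*(iii) $|\Sigma|\le L\sqrt N$, and the number of vertices of each type outside $\mathcal W$ is within $L\sqrt n$ of $(n-8N)/4$.*

The proof is in Appendix A. Until the end of Section 5, and in Appendices C and D, we condition on $\sigma_0$, on the first $N$ proposals and on the labels outside $\mathcal W$. We assume that they satisfy (i)–(iii). The labels in $\mathcal W$ are then uniform among the sign vectors with sum $\Sigma$.

Let $n_0$ be the smallest of the four type counts outside $\mathcal W$. Choose a *reservoir* $\mathcal Z\subseteq\mathcal V\setminus\mathcal W$ with exactly $n_0$ vertices of each type. Put
$$\mathcal Q:=\mathcal V\setminus(\mathcal W\cup\mathcal Z),\qquad \mathcal V':=\mathcal W\cup\mathcal Q.$$
Then $|\mathcal Q|\le8L\sqrt n$ and $|\mathcal V'|\le9N$. The reservoir does not move during the first $N$ steps, and it contributes nothing to $M_k$.

Let $J:=\lceil2L\rceil$ and $h:=\lfloor n_0/J\rfloor$. For each of the two labels, fix $J$ disjoint blocks of $h$ reservoir vertices having that label and initial sign $+1$. For $v\in\mathcal U$ and $1\le j\le J$, let $\xi_v^j$ be the number of neighbors of $v$ in the $j$-th block with label $x_v$. Define $\xi_v^0$ by
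$$\sum_{j=0}^J\xi_v^j=\sum_{z\in\mathcal Z}A_{vz}\,\sigma_0(z).$$

These *noise variables* are independent of each other and of the graph on $\mathcal V'$. Because the reservoir is balanced, their joint law does not depend on the labels in $\mathcal W$. For $j\ge1$, $\xi^j_v$ has the law $\pi$ of $\mathrm{Bin}(h,p)$. We write
$$\nu^2:=hp(1-p)=\Theta(d/L),\qquad \psi(a):=\frac{a-hp}{\nu^2}.$$

For $k\le N$ and a configuration $\sigma$, let
$$H_k(\sigma):=\sum_{w\in\mathcal V'\setminus\{u_k,v_k\}}(A_{u_kw}-A_{v_kw})\,\sigma(w)+\sum_{j=0}^J(\xi^j_{u_k}-\xi^j_{v_k}).\tag{3.2}$$
If $u_k$ and $v_k$ have opposite signs before step $k$, the proposed change in the cut is $\sigma_{k-1}(u_k)H_k(\sigma_{k-1})$.

The *transcript* and its enlargements are
$$\mathcal T_k=\mathcal T_k^0:=\big(H_i(\sigma_{i-1}),\sigma_i\big)_{1\le i\le k},\qquad \mathcal T^j_k:=(\mathcal T_k,\xi^1,\dots,\xi^j),\quad 1\le j\le J.$$

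### 3.2. Extending the model to fractional labels

For $y\in[-1,1]^{\mathcal V'}$, let $\mathbb P_y$ be the following law. The variables $A_{uw}$, for pairs in $\mathcal V'$, are independent Bernoulli variables with means
$$p_{uw}:=\tfrac{p+q}{2}+\delta y_uy_w.$$
The noise variables keep the law described above, and the first $N$ steps are driven by (3.2). When $y=x$ on $\mathcal V'$, this is the original process.

We separate the contribution of $\mathcal R$ from the rest of the overlap:
$$M_k(y):=\sum_{w\in\mathcal V'}y_w\sigma_k(w),\qquad R_k(y):=\sum_{w\in\mathcal R}y_w\big(\sigma_k(w)-\sigma_0(w)\big),$$
$$\tilde M_k:=M_k-R_k,\qquad \ell_k:=\sqrt n+\max_{i\le k}|\tilde M_i|.$$
The process $\tilde M$ moves only at clean steps, and then by at most $4$. For a fixed transcript, changing two coordinates of $y$ changes $\ell_k$ by at most $4$.

**Definition 3.2.** A *prior of order $j$* is the law of a vector $y$ with three properties:

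- $y$ equals $x$ on $\mathcal Q$;
- at most $2j$ coordinates in $\mathcal W$ are pinned at given values in $[-1,1]$;
- the other coordinates in $\mathcal W$, called *free*, are uniform signs with sum $\Sigma$.

Under a prior, $\mathbb E$ denotes expectation over $y$ and then over $\mathbb P_y$. The true labels follow the prior of order $0$.

### 3.3. Fixed-configuration representation

Fix $k\le N$. If $v\ne u$ lies in the component of $u$ in $\Gamma_k$, let $i(u,v)$ be the index of the first edge on the path from $u$ to $v$.

For distinct $u,w\in\mathcal V'$, define a vector $\varphi^{u,w}\in\{-1,0,1\}^{\mathcal U}$ as follows. If $i(u,v)$ is defined and the edge with this index is not $\{u,w\}$, put
$$\varphi_v^{u,w}:=-\sigma_{i(u,v)-1}(w).$$
Otherwise put $\varphi^{u,w}_v:=0$. This vector is a function of $\mathcal T_k$.

**Lemma 3.3.** *Fix a deterministic value $(\hat H_i,\hat\sigma_i)_{1\le i\le k}$ of the transcript, and let $\hat\sigma_0:=\sigma_0$.*

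*(i) The transcript takes this value if and only if*
$$H_i(\hat\sigma_{i-1})=\hat H_i,\qquad 1\le i\le k,\tag{3.3}$$
*and the tie-breaking coins lie in a set determined by this value.*

*(ii) Let $1\le j\le J$. Increasing $A_{uw}$ by one has the same effect on the left-hand sides of (3.3) as adding $\varphi^{u,w}+\varphi^{w,u}$ to $\xi^j$.*

The proof is in Appendix A. As in [10, Section 3.3], the advantage of (3.3) is that its coefficients are deterministic. Part (ii) lets us absorb the change of an edge into the noise without changing the trajectory.

### 3.4. Brief overview of the proofs of the main results

A clean step should increase $|M_k|$ by an amount of order $\lambda|M_k|/n$ on average. This would carry the overlap from $\sqrt n$ to $n/\lambda$ in $\tilde O(n/\lambda)$ steps.

The obstacle is the set $\mathcal R$ of vertices involved in repeated proposals. The trivial bound $|R_k|\le2|\mathcal R|$ is smaller than $\sqrt n$ only when $\lambda$ exceeds $n^{1/4}$. Rather than follow these vertices, we show that the transcript carries almost no information about the label of any one of them. Their contributions then cancel.

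Once the overlap exceeds a large multiple of $n/\lambda$, a spectral estimate shows that most vertices are pushed in the right direction, whatever the current state.

## 4. Analysis at time-scale $n/\lambda$: main results

For $\mathcal S\subseteq\mathcal W$ and $1\le j\le J$, let
$$b_j(\mathcal S):=\sup\ \mathbb E\Big[\frac{1}{\ell_k}\Big|\sum_{w\in\mathcal S}y_wf_w\Big|\Big],\qquad c_j:=b_j(\mathcal R)+\frac{b_j(\mathcal W)}{\sqrt d}.$$
The supremum is over $k\le N$, over priors of order $j$, and over functions $f_w$ of $\mathcal T^j_k$ that are bounded by $1$ and do not depend on $y$. In particular, under a prior of order $j$,
$$\mathbb E\big[|R_i|/\ell_k\big]\le2c_j,\qquad i\le k.\tag{4.1}$$

**Theorem 4.1 (cancellation).** *We have $c_1=\tilde O(\sqrt t)$.*

For the next two results the labels are the true ones. Let $\mathcal F_k$ be generated by $\mathcal T_k$ and $\tilde M_0,\dots,\tilde M_k$.

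**Theorem 4.2 (drift).** *For every fixed $K>0$ there is $\kappa>0$ with the following property. Let $k$ be a clean step. Let $F$ be $\mathcal F_{k-1}$-measurable, with $|F|\le1/\ell_{k-1}$, $F\tilde M_{k-1}\ge0$, and $F=0$ when $|\tilde M_{k-1}|>Kn/\lambda$. Then*
$$\mathbb E\big[F(\tilde M_k-\tilde M_{k-1})\big]\ge\frac\lambda n\Big(\kappa\,\mathbb E[F\tilde M_{k-1}]-\tilde O(\sqrt t)\Big).$$

The last result concerns the original, unconditioned probability.

**Theorem 4.3 (amplification).** *For every fixed $K>0$, w.h.p. there is $k\le N$ such that $\operatorname{sgn}(M_0)M_k\ge Kn/\lambda$.*

## 5. Proofs for the Time-Scale $n/\lambda$ Analysis

### 5.1. Auxiliary results

We write $\partial_u$ for the derivative of $\mathbb P_y$ with respect to $y_u$, the integrand being held fixed. Let
$$\mathcal G^{j}:=\{|\xi_v^j-hp|\le L\nu\text{ for all }v\in\mathcal U\}.$$
On this event $\psi(\xi^j_v)=\tilde O(d^{-1/2})$ for all $v$. By Bernstein's inequality, its complement has probability $O(n^{-20})$.

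**Proposition 5.1.** *Let $0\le j<J$, $k\le N$ and $u\in\mathcal W$. There are functions $f^u_w$, $w\in\mathcal W$, of $\mathcal T_k^{j+1}$, bounded by $1$ and not depending on $y$, with the following property. For every $y$ and every function $F$ of $\mathcal T^j_k$ with $|F|\le2/\ell_k(y)$,*
$$\partial_u\mathbb E_yF=-\delta\,\mathbb E_y\Big[F\,\mathbf 1_{\mathcal G^{j+1}}\sum_v\psi(\xi_v^{j+1})\,M_{i(u,v)-1}(y)\Big]+\frac\lambda n\,\tilde O\Big(\sqrt t+\frac1{\sqrt d}\,\mathbb E_y\frac{|\sum_{w\in\mathcal W}y_wf_w^u|}{\ell_k(y)}\Big).$$
*The first sum runs over the vertices $v\ne u$ of the component of $u$ in $\Gamma_k$.*

The proof is in Appendix C.

Consider next a prior of order $j$ and two distinct free vertices $u,z$. Condition on $y_u\ne y_z$, and let $y^r$ be the vector obtained by overwriting $(y_u,y_z)$ with $(r,-r)$, where $r\in[-1,1]$. The law of $y^r$ is a prior of order $j+1$.

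**Lemma 5.2.** *For every bounded function $F(y,\mathcal T_k^j)$,*
$$\mathbb E[(y_u-y_z)F]=\mathbb P(y_u\ne y_z)\,\mathbb E\Big[\mathbb E_{y^{-1}}\big[F(y^1,\cdot)-F(y^{-1},\cdot)\big]+\int_{-1}^1(\partial_u-\partial_z)\,\mathbb E_{y^r}F(y^1,\cdot)\,dr\Big].$$

*Proof.* The cases $(y_u,y_z)=(1,-1)$ and $(-1,1)$ are equally likely, and they induce the same law on the other coordinates. Hence the left-hand side equals
$$\mathbb P(y_u\ne y_z)\,\mathbb E\big[\mathbb E_{y^1}F(y^1,\cdot)-\mathbb E_{y^{-1}}F(y^{-1},\cdot)\big].$$
Add and subtract $\mathbb E_{y^{-1}}F(y^1,\cdot)$, and apply the fundamental theorem of calculus. ∎

**Lemma 5.3.** *Let $\mathcal O\subseteq\mathcal W$ consist of three vertices that are isolated in $\Gamma_{k-1}$. Let $A_{\mathcal O}$ be the family of edge indicators in $\mathcal V'$ with an endpoint in $\mathcal O$. Under $\mathbb P_y$, the law of $(\mathcal T_{k-1},A_{\mathcal O})$ is within total variation distance $\tilde O(\sqrt t)$ of $\mathbb Q_y\otimes\mathrm{Law}(A_{\mathcal O})$, where $\mathbb Q_y$ does not depend on the labels of $\mathcal O$.*

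The proof is in Appendix D.

### 5.2. Proof of Theorem 4.1

#### 5.2.1. Highlighting the main conceptual steps

- **Step 1.** We write the absolute value of a sum as a sum of correlations with single labels.
- **Step 2.** We bound each correlation by exchanging two labels. This uses up one layer of noise.
- **Step 3.** We iterate the resulting inequality through the $J$ layers.

#### 5.2.2. Detailed proof

**Step 1.** Fix $1\le j<J$, a set $\mathcal S\subseteq\mathcal W$, a prior of order $j$, a time $k$ and functions $f_w$. The pinned coordinates contribute at most $2J/\sqrt n=\tilde O(\sqrt t)$ to the expectation defining $b_j(\mathcal S)$.

Let $X$ be the sum of $y_wf_w$ over the free vertices of $\mathcal S$. Let $G$ be $X/\sqrt N$ truncated to $[-1,1]$, and put $F_u:=f_uG/\ell_k$. Since $|X|\le XG+\sqrt N$ and $\ell_k\ge\sqrt n$,
$$\mathbb E\big[|X|/\ell_k\big]\le\sqrt t+\sum_{u\in\mathcal S\text{ free}}\mathbb E[y_uF_u].$$

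If $m$ is the number of free vertices, then
$$y_u=\frac1m\sum_{z\text{ free}}(y_u-y_z)+\frac\Sigma m.$$
After summation over $u$, the last term contributes at most $|\Sigma|/\sqrt n\le L\sqrt t$.

**Step 2.** We apply Lemma 5.2 to $\mathbb E[(y_u-y_z)F_u]$. Passing from $y^1$ to $y^{-1}$ changes each of $X$ and $\ell_k$ by at most $4$. Therefore
$$|F_u(y^1,\cdot)-F_u(y^{-1},\cdot)|\le\frac{4}{\sqrt{Nn}}+\frac4n\le\frac{8}{\sqrt{Nn}}.$$
Summed over at most $8N$ vertices $u$, this gives at most $64\sqrt t$.

For the derivatives, note that $|F_u(y^1,\cdot)|\le2/\ell_k(y^r)$, so Proposition 5.1 applies at both $u$ and $z$. Its first sum has at most $L$ terms, and $|M_{i-1}|\le\ell_k+|R_{i-1}|$ for $i\le k$. The law of $y^r$ is a prior of order $j+1$. By (3.1), (4.1) and the definition of $c_{j+1}$, each derivative has mean absolute value
$$\tilde O\Big(\frac\lambda n(1+c_{j+1})\Big).$$
Collecting terms,
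$$b_j(\mathcal S)=\tilde O\Big(\sqrt t+\frac{\lambda|\mathcal S|}{n}(1+c_{j+1})\Big).$$

**Step 3.** By Lemma 3.1 and (3.1),
$$\frac{\lambda|\mathcal R|}{n}=\tilde O(t),\qquad \frac{\lambda|\mathcal W|}{n\sqrt d}\le4t.$$
Hence $c_j\le\varepsilon(1+c_{j+1})$ for $1\le j<J$, where $\varepsilon=\tilde O(\sqrt t)$ does not depend on $j$. For large $n$ we have $\varepsilon\le1/2$, and trivially $c_J\le2n$. Since $2^J\ge n^{1.3}$,
$$c_1\le2\varepsilon+2n\varepsilon^{J-1}\le3\varepsilon.\qquad∎$$

### 5.3. Proof of Theorem 4.2

#### 5.3.1. Highlighting the main conceptual steps

- **Step 1.** We exchange the label of a proposed vertex with that of an unused vertex of the same sign. This leaves the past values of $\tilde M$ unchanged.
- **Step 2.** We identify the leading term as the probability of a near-tie.
- **Step 3.** We bound that probability from below.
- **Step 4.** We average over the unused vertex.

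#### 5.3.2. Detailed proof

Write $\{u_k,v_k\}=\{u,v\}$, with $\sigma_0(u)=1$ and $\sigma_0(v)=-1$. Let $\chi$ be the indicator that step $k$ is accepted, so that
$$\tilde M_k-\tilde M_{k-1}=2\chi\,(x_v-x_u).\tag{5.1}$$
We regard $F$ as a function of $(\mathcal T_{k-1},\tilde M_0,\dots,\tilde M_{k-1})$, set to zero wherever the hypotheses on it would fail. Put $\Phi:=F\tilde M_{k-1}$, which lies in $[0,1]$.

**Step 1.** Let $z\in\mathcal Y^+$. Both $u$ and $z$ have sign $+1$ before step $k$, so $\tilde M_i(y^r)$ does not depend on $r$ for $i<k$. Consequently, when Lemma 5.2 is applied to $F\chi$, its first term vanishes.

Since $|F\chi|\le2/\ell_k$, Proposition 5.1 applies with $j=0$. Its first sum is empty for $z$. For $u$ it has the single term $\psi(\xi_v^1)M_{k-1}$.

By Theorem 4.1, the error term of the proposition has mean $\tilde O(\sqrt t\,\lambda/n)$. By (4.1), replacing $M_{k-1}$ with $\tilde M_{k-1}$ costs the same amount. Removing $\mathbf 1_{\mathcal G^1}$ costs a negligible amount. Thus
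$$\mathbb E[F\chi(x_u-x_z)]=-\delta\,\mathbb P(x_u\ne x_z)\int_{-1}^1\mathbb E\,\mathbb E_{y^r}\big[\Phi\chi\,\psi(\xi_v^1)\big]\,dr+\tilde O\Big(\frac\lambda n\sqrt t\Big).\tag{5.2}$$

**Step 2.** The proposed change in the cut is $g+\Xi$, where
$$g:=\sum_{w\in\mathcal V'\setminus\{u,v\}}(A_{uw}-A_{vw})\,\sigma_{k-1}(w),\qquad \Xi:=\sum_{j=0}^J(\xi_u^j-\xi_v^j).$$
The noise variables of $u$ and $v$ are independent of $(\mathcal T_{k-1},g)$. The variable $\Xi$ is a signed sum of independent Bernoulli variables, with mean $0$ and variance $\Theta(d)$.

Let $\Xi'$ be $\Xi$ with one Bernoulli summand of $\xi_v^1$ deleted. For a Bernoulli variable $\epsilon$ of mean $p$, we have $\mathbb E[(\epsilon-p)f(\epsilon)]=p(1-p)(f(1)-f(0))$. Applying this to each of the $h$ summands gives, for fixed $g$,
$$\mathbb E\big[\phi(g+\Xi)\,\psi(\xi_v^1)\big]=(1-\vartheta)\,\mathbb P(\Xi'=-g)+\vartheta\,\mathbb P(\Xi'=1-g).\tag{5.3}$$

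This quantity is always nonnegative. By the local limit theorem (B.1), it is at least $c/\sqrt d$ when $|g|\le(2K+2)\sqrt d$, with $c=c(K,p_*)>0$. Therefore
$$\delta\,\mathbb E_{y^r}\big[\Phi\chi\,\psi(\xi_v^1)\big]\ge c\,\frac\lambda n\,\mathbb E_{y^r}\big[\Phi\,\mathbf 1\{|g|\le(2K+2)\sqrt d\}\big].\tag{5.4}$$

**Step 3.** Apply Lemma 5.3 with $\mathcal O=\{u,v,z\}$. Under the product law, and given $\mathcal T_{k-1}$, the variable $g$ has variance at most $18Np=18td$. Its mean is
$$\delta(y_u-y_v)\sum_{w\in\mathcal V'\setminus\{u,v\}}y_w\sigma_{k-1}(w).$$
When $\Phi\ne0$, the absolute value of this mean is at most
$$2\delta\big(Kn/\lambda+2|\mathcal R|+2\big)\le(2K+1)\sqrt d.$$

By Chebyshev's inequality, the expectation on the right of (5.4) is at least the $\mathbb Q_{y^r}$-mean of $\Phi$, minus $\tilde O(\sqrt t)$. Neither $\mathbb Q_{y^r}$ nor the function $\Phi$ of the transcript depends on $r$. A second application of Lemma 5.3 replaces this mean by $\mathbb E_{y^{1}}\Phi$ or by $\mathbb E_{y^{-1}}\Phi$, with the same error. Substituting in (5.2),
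$$\mathbb E[F\chi(x_u-x_z)]\le-\frac\lambda n\Big(2c\,\mathbb E\big[\Phi\,\mathbf 1\{x_u\ne x_z\}\big]-\tilde O(\sqrt t)\Big).$$

**Step 4.** Average over $z\in\mathcal Y^+$. Let $\bar x$ be the mean label in $\mathcal Y^+$. Since $|\Sigma|\le L\sqrt N$, we have $\mathbb E|\bar x|=\tilde O(N^{-1/2})$.

On the left, $|\mathbb E[F\chi\bar x]|=\tilde O((nN)^{-1/2})$, and $(nN)^{-1/2}\le\sqrt t\,\lambda/n$ because $t\lambda\ge1$. On the right, the indicator averages to $(1-x_u\bar x)/2$, and $N^{-1/2}\le\sqrt t$. Hence
$$\mathbb E[F\chi x_u]\le-\frac\lambda n\big(c\,\mathbb E\Phi-\tilde O(\sqrt t)\big).$$

Now repeat the argument for $v$, with $z\in\mathcal Y^-$. The factor $\psi(\xi^1_v)$ is replaced by $\psi(\xi_u^1)$. Since $\xi_u^1$ enters $\Xi$ with the opposite sign, the analogue of (5.3) is
$$\mathbb E\big[\phi(g+\Xi)\,\psi(\xi_u^1)\big]=-(1-\vartheta)\,\mathbb P(\Xi''=-1-g)-\vartheta\,\mathbb P(\Xi''=-g),$$
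where $\Xi''$ omits one summand of $\xi_u^1$. We obtain
$$\mathbb E[F\chi x_v]\ge\frac\lambda n\big(c\,\mathbb E\Phi-\tilde O(\sqrt t)\big).$$
The claim follows from (5.1). ∎

### 5.4. Proof of Theorem 4.3

#### 5.4.1. Highlighting the main conceptual steps

- **Step 1.** We turn Theorem 4.2 into a pathwise bound on the drift.
- **Step 2.** We show that the predictable part of $\tilde M$ keeps its sign and doubles every $O(n/\lambda)$ clean steps.

#### 5.4.2. Detailed proof

**Step 1.** Let $\mu_k:=\mathbb E[\tilde M_k-\tilde M_{k-1}\mid\mathcal F_{k-1}]$ and $P_k:=M_0+\sum_{i\le k}\mu_i$. For a clean step $k$, put
$$e_k:=\frac{\mathbf 1\{|\tilde M_{k-1}|\le Kn/\lambda\}}{\ell_{k-1}}\Big(\kappa\frac\lambda n|\tilde M_{k-1}|-\operatorname{sgn}(\tilde M_{k-1})\,\mu_k\Big)^+.$$
At the other steps $\mu_k=0$, and we put $e_k:=0$.

Apply Theorem 4.2 with $F=\operatorname{sgn}(\tilde M_{k-1})\mathbf 1\{e_k>0\}/\ell_{k-1}$. This gives $\mathbb Ee_k=\tilde O(\sqrt t\,\lambda/n)$, and so
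$$\mathbb E\sum_{k\le N}e_k=\tilde O(\sqrt t).$$
The martingale $\tilde M_k-P_k$ has bounded increments. By Doob's inequality, its maximal absolute value up to time $N$ has mean $O(\sqrt{tn})$.

Set $\eta:=t^{1/8}$. We now also average over the variables fixed in Section 3.1. W.h.p.,
$$\sum_{k\le N}e_k\le\eta^2,\qquad \max_{k\le N}|\tilde M_k-P_k|\le\eta^2\sqrt n,\qquad |M_0|\ge\eta\sqrt n.\tag{5.5}$$
The first two bounds follow from Markov's inequality. The third holds because the hypergeometric variable $(M_0+n)/4$ takes each value with probability $O(n^{-1/2})$.

**Step 2.** Assume (5.5), and suppose $M_0>0$; the other case is symmetric. Let $k^*$ be the first time at which $|\tilde M_k|>Kn/\lambda$, or $N$ if there is no earlier such time. Put $P^*_k:=\max_{i\le k}P_i$, so that $P_k^*\ge\eta\sqrt n$.

We show by induction that $P_k\ge P_k^*/2$ for $k\le k^*$. This is clear for $k=0$. If it holds for all $i<k$, then for these $i$
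$$\tilde M_i\ge P_i^*/3>0,\qquad \ell_i\le3P_i^*/\eta.$$
Let $m(a,b)$ be the number of clean steps in $(a,b]$. By the definition of $e_i$ and by (5.5), for $a\le b\le k$,
$$P_b\ge P_a+\frac{\kappa\lambda}{3n}\,m(a,b)\,P_a^*-3\eta P_b^*.\tag{5.6}$$
Take $b=k$, and let $a$ be a time at which $P_k^*$ is attained. Then $P_k\ge(1-3\eta)P_k^*$, which completes the induction.

Inequality (5.6) also shows that $P_b^*\ge2P_a^*$ whenever $b\le k^*$ and $m(a,b)\ge9n/(\kappa\lambda)$. There are at least $N/4$ clean steps. If $k^*=N$, we would therefore get $P_N^*\ge2^{cL^2}\eta\sqrt n$, whereas $P_N^*\le2n$ by (5.5).

Hence $k^*<N$. Since $\tilde M_{k^*}\ge P_{k^*}^*/3>0$, it follows that $\tilde M_{k^*}>Kn/\lambda$. Finally,
$$|M_{k^*}-\tilde M_{k^*}|\le2|\mathcal R|\le n/\lambda.$$
As $K$ was arbitrary, the theorem follows. ∎

## 6. Analysis at time-scales greater than $n/\lambda$: main results

Let $\bar A:=A-\mathbb E[A\mid x]$. Since $d\ge4\lambda^2\ge L$, Appendix B provides a constant $C_1$ such that w.h.p.
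$$\|\bar A\|\le C_1\sqrt d,\qquad \|\bar Ax\|_\infty\le C_1\sqrt{dL}.\tag{6.1}$$

In the next two theorems $(x,A)$ is any pair satisfying (6.1), and the initial bisection is deterministic. For a bisection with overlap $M$, let $D:=(n-M)/4$. This is the number of *misplaced* vertices, those with $\sigma(u)\ne x_u$, on each side. One step changes $D$ by at most one.

**Theorem 6.1.** *For every $s_0>0$ there is $C(s_0)$ such that the following holds for all sufficiently large fixed $K$. If $M_0\ge Kn/\lambda$ and $M_0=o(n)$, then w.h.p.*
$$\sup_{0\le s\le s_0}\Big|\frac{D_{\lfloor sn\rfloor}}{n}-\frac1{4+2s}\Big|\le\frac{C(s_0)}{K^2}.$$

**Theorem 6.2.** *For large $n$, the bisections $\pm x$ are the only minimum bisections, and they are absorbing. If $D_0\le n/100$ and $D_0\to\infty$, then the process is absorbed at $x$, and $\tau/n^2$ converges in law to*
$$\sum_{i\ge1}\frac{E_i}{2i^2},$$
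*where the $E_i$ are independent exponential variables of mean one.*

## 7. Proofs for the Analysis at Time-Scales Larger than $n/\lambda$

### 7.1. Auxiliary results

Let $\sigma$ be a bisection with overlap $M$ such that $\delta M\ge4$. Call $u$ *regular* if $|(\bar A\sigma)_u|\le\delta M/4$. Let $I$ be the number of vertices that are not regular.

**Lemma 7.1.** *Assume (6.1).*

*(i) $I\le16C_1^2n^3/(\lambda M)^2$. If $M\ge n/2$, then also $I\le CD/\lambda^2$.*

*(ii) Exchanging two regular misplaced vertices lowers the cut by at least $\delta M$. Exchanging two regular well-placed vertices raises it.*

*(iii) In one step, $D$ increases with probability at most $2I/n$. It decreases with probability between $2((D-I)^+)^2/(n(n-1))$ and $2D^2/(n(n-1))$.*

*Proof.* The first bound in (i) follows from $\|\bar A\sigma\|^2\le C_1^2dn$. Suppose now that $M\ge n/2$. Since $\|\bar Ax\|_\infty\le\delta n/16$, a vertex $u$ that is not regular satisfies
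$$|(\bar A(x-\sigma))_u|>\delta n/16.$$
The second bound follows from $\|x-\sigma\|^2=8D$.

For (ii), note that $\mathbb E[A\mid x]=\frac{p+q}2\mathbf 1\mathbf 1^{\mathsf T}+\delta xx^{\mathsf T}-p\,\mathrm{Id}$. If $\sigma(u)=1$ and $\sigma(v)=-1$, the change in the cut is therefore
$$\delta M(x_u-x_v)+(\bar A\sigma)_u-(\bar A\sigma)_v+2A_{uv}-2p.$$
The first term is $-2\delta M$ for a misplaced pair and $2\delta M$ for a well-placed pair. For regular vertices, the other terms add up to at most $\delta M/2+2\le\delta M$ in absolute value.

Exchanging a misplaced vertex with a well-placed one leaves $D$ unchanged, so (iii) follows from (ii). ∎

**Lemma 7.2.** *Assume (6.1), and let $\mathrm{ex}(\sigma):=(\mathrm{cut}(\sigma)-\mathrm{cut}(x))/(\delta n)$. If $M\ge0$ and $n$ is large, then*
$$D/2\le\mathrm{ex}(\sigma)\le3D.$$

*Proof.* With $\omega:=x-\sigma$,
$$\mathrm{cut}(\sigma)-\mathrm{cut}(x)=\tfrac14\big(x^{\mathsf T}Ax-\sigma^{\mathsf T}A\sigma\big)=\delta D(n+M)+\tfrac14\big(2\omega^{\mathsf T}\bar Ax-\omega^{\mathsf T}\bar A\omega\big).$$
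The first term lies between $\delta nD$ and $2\delta nD$. Since $\|\omega\|_1=4D$ and $\|\omega\|^2=8D$, the second is at most $4C_1D\sqrt{dL}=o(\delta nD)$ in absolute value. ∎

### 7.2. Proof of Theorem 6.1

We first keep the overlap away from zero, and then identify the drift.

**Step 1.** Let $a:=Kn/(2\lambda)$, which is at least $K\sqrt n$. If $M\ge a$, Lemma 7.1(i) gives
$$I\le64C_1^2n/K^2\le n/256$$
for large $K$.

When $a\le M\le n/2$, we have $D\ge n/8$. By Lemma 7.1(iii), $M$ then increases by $4$ with probability at least $1/64$, and decreases by $4$ with probability at most $1/128$.

To fall below $a$, the process must cross the interval $[a,2a]$ downwards. By the gambler's ruin estimate, a crossing that begins at a given time has probability at most $2^{-(a-4)/4}$. A union bound shows that w.h.p. $M_k\ge a$ for all $k\le s_0n$.

**Step 2.** While $M_k\ge a$, Lemma 7.1(iii) gives
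$$\mathbb E[D_{k+1}-D_k\mid\sigma_k]=-2(D_k/n)^2+O(K^{-2}+n^{-1}).$$
By Doob's inequality, the martingale part of $D_k/n$ tends to zero in probability, uniformly for $k\le s_0n$. Moreover $D_0/n\to1/4$.

The solution of $z'=-2z^2$ with $z(0)=1/4$ is $z(s)=1/(4+2s)$. The claim now follows from Gronwall's inequality. ∎

### 7.3. Proof of Theorem 6.2

We bound the time needed to reach a bounded number of errors, and then compute the remaining time exactly.

**Step 1.** The first assertion follows from Lemma 7.2 and the identity $\mathrm{cut}(-\sigma)=\mathrm{cut}(\sigma)$.

The cut never increases, and $D$ moves by at most one at a time. Hence Lemma 7.2 gives $D_k\le6D_0$ for all $k$. In particular $M_k\ge n/2$, and Lemma 7.1(i) gives $I\le D_k/2$.

By Lemma 7.1(ii), each step then lowers $\mathrm{ex}$ by at least $1/2$ with probability at least
$$\frac{D_k^2}{2n^2}\ge\frac{\mathrm{ex}(\sigma_k)^2}{18n^2}.$$
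To pass from $\mathrm{ex}\le2^{i+1}$ to $\mathrm{ex}\le2^i$, at most $2^{i+1}$ such steps are needed. The expected time for this passage is at most $36n^2/2^i$.

Let $m\ge2$ be a fixed power of two, and let $\tau_m$ be the first time at which $D=m$. Since $\mathrm{ex}\le m/2$ implies $D\le m$, summing over $i$ gives
$$\mathbb E\tau_m\le144n^2/m.\tag{7.1}$$

**Step 2.** When $D\le m$ and $n$ is large, Lemma 7.1(i) gives $I<1$, so every vertex is regular. After $\tau_m$ the variable $D$ is therefore a pure death chain. It moves from $i$ to $i-1$ with probability exactly $2i^2/(n(n-1))$.

Thus $(\tau-\tau_m)/n^2$ converges in law to $\sum_{i\le m}E_i/(2i^2)$. Letting $m\to\infty$ and using (7.1) completes the proof. ∎

### 7.4. Proof of Theorems 2.2 and 2.3

Given $(x,A)$, the process is a Markov chain. Condition (6.1) is unchanged when $x$ is replaced by $-x$, so we may replace $x$ by $\operatorname{sgn}(M_0)x$.

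By Theorem 4.3, w.h.p. the overlap reaches $Kn/\lambda$ within $N=o(n)$ steps. Until then it is $o(n)$ in probability. Apply the strong Markov property at the first such time, and use Theorem 6.1. Since $K$ is arbitrarily large and
$$1-\frac4{4+2s}=\frac s{s+2},$$
Theorem 2.2 follows.

In particular $D_{50n}/n\to1/104$ in probability, and w.h.p. $\tau>50n$. Theorem 6.2 can therefore be applied from time $50n$. It is classical that the distribution function of $\sum_{i\ge1}E_i/(2i^2)$ is the right-hand side of (2.2); see [2]. This proves Theorem 2.3. ∎

## 8. Conclusions

Randomized hill-climbing from a uniform start finds the planted bisection whenever the signal exceeds the recovery threshold by a polylogarithmic factor. The initial overlap, of order $\sqrt n$, is amplified before most vertices have been examined. From then on, the evolution is asymptotically independent of the edge probabilities.

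We have not optimized $C_0$, and we do not know whether hill-climbing succeeds at the exact threshold of [1, 21]. Steepest descent and the Kernighan–Lin algorithm are not covered either. They examine every vertex at every step, so no reservoir is available.

## Appendix A. Proof of Lemmas 3.1 and 3.3

*Proof of Lemma 3.1.* A given step proposes a given unordered pair with probability at most $3/n^2$. The expected number of cycles of $\Gamma_N$ with $j\ge2$ edges is therefore at most $(3t)^j$. By Cayley's formula, the expected number of subtrees with $j$ edges is at most $en(3et)^j$. Summing the first bound over $j$, and taking $j=\lfloor L\rfloor$ in the second, proves (i).

The expected number of pairs of steps sharing a vertex is at most $2t^2n$, and $|\mathcal R|$ is at most four times the number of such pairs. Markov's inequality gives the bound on $|\mathcal R|$.

Each step independently proposes two vertices of opposite initial signs with probability at least $1/2$. At most $|\mathcal R|=o(N)$ steps involve $\mathcal R$. This proves (ii).

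The labels are independent of $\sigma_0$ and of the proposals. Hence (iii) follows from Hoeffding's inequality for sampling without replacement. ∎

*Proof of Lemma 3.3.* The state $\sigma_i$ is determined by $\sigma_{i-1}$, by $H_i(\sigma_{i-1})$ and by the $i$-th coin. Part (i) follows by induction on $i$.

For (ii), adding $\varphi^{u,w}$ to $\xi^j$ changes the $i$-th equation by $\varphi^{u,w}_{u_i}-\varphi^{u,w}_{v_i}$. If the $i$-th edge does not contain $u$, or equals $\{u,w\}$, this difference is zero. Otherwise it equals $\hat\sigma_{i-1}(w)$ when $u=u_i$, and $-\hat\sigma_{i-1}(w)$ when $u=v_i$.

By (3.2), this is exactly the coefficient with which $A_{uw}$ enters through the row of $u$. In the same way, $\varphi^{w,u}$ accounts for the row of $w$. ∎

## Appendix B. Standard inequalities

**Bernstein's inequality.** Let $X$ be a sum of independent centered variables, each bounded in absolute value by $b$. Then
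$$\mathbb P(|X|\ge a)\le2\exp\Big(-\frac{a^2}{2(\operatorname{Var}X+ab/3)}\Big).$$
With a union bound, this gives the second inequality in (6.1).

**Spectral norm** [18, Theorem 5.2]. Suppose that the edges of a graph on $n$ vertices are independent, with probabilities at most $d/n$, and that $d\ge\log n$. Then $\|A-\mathbb EA\|\le C\sqrt d$ with probability at least $1-1/n$.

**Local limit theorem** (Platonov; see [22]). Let $X$ be a sum of independent Bernoulli variables, with mean $\mu$ and variance $V$. For an absolute constant $C$,
$$\sup_{m\in\mathbb Z}\Big|\mathbb P(X=m)-\frac{e^{-(m-\mu)^2/(2V)}}{\sqrt{2\pi V}}\Big|\le\frac CV.\tag{B.1}$$
The same holds for signed sums, since $-\epsilon=(1-\epsilon)-1$.

## Appendix C. Proof of Proposition 5.1

Write $\xi:=\xi^{j+1}$ and $\mathcal G:=\mathcal G^{j+1}$, and let $\psi(\xi)$ be the vector $(\psi(\xi_v))_{v\in\mathcal U}$.

**Step 1: shifts of the noise.** We have
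$$\frac{\pi(a+1)}{\pi(a)}=\frac{(h-a)p}{(a+1)(1-p)}=\frac{\nu^2-p(a-hp)}{\nu^2+(1-p)(a-hp+1)}.$$
Since $\nu\gg L$, it follows that for $|a-hp|\le L\nu$ and integers $|\theta|\le3$,
$$\frac{\pi(a-\theta)}{\pi(a)}=1+\theta\psi(a)+O(L^2/\nu^2).\tag{C.1}$$

Fix $w\in\mathcal V'\setminus\{u\}$, and let $\varphi:=\varphi^{u,w}+\varphi^{w,u}$. This vector has at most $2L$ nonzero entries, each bounded by $2$. On $\mathcal G$, therefore,
$$\Lambda_\pm:=\prod_{v\in\mathcal U}\frac{\pi(\xi_v\mp\varphi_v)}{\pi(\xi_v)}=1\pm\langle\varphi,\psi(\xi)\rangle+\tilde O(1/d).\tag{C.2}$$

**Step 2: changing one edge.** Let $\mathbb E^0$ and $\mathbb E^1$ denote $\mathbb E_y$ with $A_{uw}$ frozen at $0$ and at $1$. Fix a value of $\mathcal T_k^j$. This fixes $\varphi$, and it does not involve $\xi$.

By Lemma 3.3, this value is as likely given $(A_{uw},\xi)=(1,a-\varphi)$ as it is given $(A_{uw},\xi)=(0,a)$. Multiply by $F$ and by the probability of $\xi=a-\varphi$. Then sum over all values of $\mathcal T^j_k$ and all vectors $a$ allowed by $\mathcal G$.

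In the omitted terms, some $v$ has $|\xi_v-hp|>L\nu-2$, which has probability $O(n^{-20})$. We obtain the first identity below, and the second is proved in the same way:
$$\mathbb E^1F=\mathbb E^0[F\mathbf 1_{\mathcal G}\Lambda_+]+O(n^{-20}),\qquad \mathbb E^0F=\mathbb E^1[F\mathbf 1_{\mathcal G}\Lambda_-]+O(n^{-20}).$$

Each identity gives an expression for $\mathbb E^1F-\mathbb E^0F$. Combining the two with weights $1-p_{uw}$ and $p_{uw}$,
$$\mathbb E^1F-\mathbb E^0F=\mathbb E_y[F\mathbf 1_{\mathcal G}(\Lambda_+-1)]+p_{uw}\,\mathbb E^1[F\mathbf 1_{\mathcal G}(2-\Lambda_+-\Lambda_-)]+O(n^{-20}).$$
The second term is $\tilde O(n^{-3/2})$, by (C.2) and the bounds $p_{uw}\le d/n$ and $|F|\le2/\sqrt n$.

The derivative $\partial_u\mathbb E_yF$ is the sum over $w$ of $\delta y_w(\mathbb E^1F-\mathbb E^0F)$. There are at most $9N$ terms, and $\delta Nn^{-3/2}\le t\lambda/n$. Hence
$$\partial_u\mathbb E_yF=\delta\,\mathbb E_y\big[F\mathbf 1_{\mathcal G}(S_1+S_2+S_3)\big]+\tilde O(t\lambda/n),$$
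where
$$S_1:=\sum_wy_w\langle\varphi^{u,w},\psi(\xi)\rangle,\qquad S_2:=\sum_wy_w\langle\varphi^{w,u},\psi(\xi)\rangle,\qquad S_3:=\sum_wy_w\rho_w.$$
Here the sums run over $w\in\mathcal V'\setminus\{u\}$, and
$$\rho_w:=\mathbf 1_{\mathcal G}\big(\Lambda_+-1-\langle\varphi,\psi(\xi)\rangle\big)=\tilde O(1/d).$$

**Step 3: the term $S_1$.** For $v\ne u$ in the component of $u$, the sum $\sum_wy_w\varphi_v^{u,w}$ differs from $-M_{i(u,v)-1}(y)$ by at most $2$. This produces the main term of the proposition. The error is $\tilde O(\delta/\sqrt{dn})=\tilde O(t\lambda/n)$.

**Step 4: the term $S_2$.** We have $S_2=\sum_{v\in\mathcal U}\alpha_v\psi(\xi_v)$, where $\alpha_v:=\sum_wy_w\varphi_v^{w,u}$. Only vertices $w$ in the component of $v$ contribute to $\alpha_v$, so $|\alpha_v|\le L$.

The coefficients $\alpha_v$ depend on the transcript only through the successive signs of $u$. Since $u$ belongs to fewer than $L$ proposals, there are at most $2^L\le n$ possible sequences of signs.

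For each fixed sequence, $\sum_v\alpha_v\psi(\xi_v)$ is a sum of independent centered variables bounded by $L/\nu^2$. Its variance is at most $2NL^2/\nu^2$. Bernstein's inequality and a union bound over the sequences give
$$|S_2|\le L^2\sqrt N/\nu=\tilde O\big(\sqrt{N/d}\big),$$
except with probability $O(n^{-20})$. On $\mathcal G$ we always have $|S_2|\le n$. The contribution of $S_2$ is thus
$$\tilde O\big(\delta\sqrt{N/(dn)}\big)=\tilde O(\sqrt t\,\lambda/n).$$

**Step 5: the term $S_3$.** The vertices of $\mathcal Q$ contribute
$$\tilde O\Big(\frac{\delta|\mathcal Q|}{d\sqrt n}\Big)=\tilde O\Big(\frac{\lambda}{n\sqrt d}\Big)=\tilde O(t\lambda/n).$$

For $w\in\mathcal W\setminus\{u\}$, put $f_w^u:=d\rho_w/L^C$, with an absolute constant $C$ so large that $|f_w^u|\le1$. Put $f_u^u:=0$. These are functions of $\mathcal T_k^{j+1}$ that do not depend on $y$. Since $|F|\le2/\ell_k$ and $\delta/d=\lambda/(n\sqrt d)$, the vertices of $\mathcal W$ produce the last error term in the statement. ∎

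## Appendix D. Proof of Lemma 5.3

The vertices of $\mathcal O$ keep their initial signs up to time $k-1$. By (3.2), $\mathcal T_{k-1}$ depends on $A_{\mathcal O}$ only through the variables $\xi_w^1+\theta_w$. Here $w$ ranges over the non-isolated vertices of $\Gamma_{k-1}$, and
$$\theta_w:=\sum_{o\in\mathcal O}A_{ow}\,\sigma_0(o).$$
Let $\mathbb Q_y$ be the law of $\mathcal T_{k-1}$ when all entries of $A_{\mathcal O}$ are set to zero. It does not depend on the labels of $\mathcal O$.

By (C.1) and Bernstein's inequality, for $|\theta|\le3$,
$$\sum_a\big(\sqrt{\pi(a-\theta)}-\sqrt{\pi(a)}\big)^2=\tilde O(1/d).$$
This squared Hellinger distance is subadditive over independent coordinates, and its square root bounds the total variation distance.

Let $Y$ be the number of vertices $w$ with $\theta_w\ne0$. Given $A_{\mathcal O}$, the law of $\mathcal T_{k-1}$ is then within distance $\tilde O(\sqrt{Y/d})$ of $\mathbb Q_y$. Since $\mathbb E_yY\le6Np=6td$, Jensen's inequality completes the proof. ∎
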